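\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\br}[1]{\langle #1\rangle}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Grafakos, He, and Slav\'\i kov\'a showed that signed sums of the dyadic
dilates of a slowly decaying multiplier in $L^q(\R^{2n})$ are bounded from
$L^2\times L^2$ to $L^1$ when $q<4$, and that this range is sharp. We give a
short, self-contained proof which uses no wavelets, counting arguments,
maximal functions, or Calder\'on--Zygmund theory. The point is that, once two
classical paraproducts are subtracted, the dyadic sum converges absolutely in
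$L^1$.

We also recover their criterion for a single multiplier with bounded
derivatives. One explicit example shows the sharpness of both results.
\end{abstract}

\title[A short proof of the $L^2\times L^2\to L^1$ criteria]
{A short proof of the $L^2\times L^2\to L^1$ boundedness criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Bounded functions $a$ on $\R^n$ and $m$ on $\R^{2n}$ give rise to the
multiplier operators
\begin{align*}
S_af(x)&=\int_{\R^n}a(\xi)\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi,\\
T_m(f,g)(x)&=\int_{\R^n}\int_{\R^n}m(\xi,\eta)\wh f(\xi)\wh g(\eta)
e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta,
\end{align*}
acting on Schwartz functions; here
$\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The first is always bounded on
$L^2$. The second can fail to map $L^2\times L^2$ to $L^1$ even if every
derivative of $m$ is bounded \cite{BT}. Grafakos, He, and Slav\'\i kov\'a
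\cite{GHS} determined how much integrability of $m$ restores boundedness.

Their main theorem is a bilinear analogue of a result of Duoandikoetxea and
Rubio de Francia \cite{DR}. Write $\zeta=(\xi,\eta)$ and consider, for some
$\delta>0$, the conditions
\begin{align}
|m(\zeta)|&\le C_0\min(|\zeta|,|\zeta|^{-\delta}),\label{size}\\
|\partial^\alpha m(\zeta)|&\le C_0\min(1,|\zeta|^{-\delta}).\label{der}
\end{align}
Let $m_k=m(2^k\cdot)$. By \eqref{size} the function $\sum_k|m_k|$ is bounded,
so any numbers $|r_k|\le1$ define a multiplier operator
\begin{equation}\label{T}
T=\sum_{k\in\Z}r_kT_{m_k}.
\end{equation}
For $1\le q<4$ we put $M_q=\lfloor\frac{2n}{4-q}\rfloor+1$.

\begin{thm}\label{main}
Let $1\le q<4$. If $m\in L^q(\R^{2n})\cap\mathcal C^{M_q}(\R^{2n})$ obeys
\eqref{size}, and \eqref{der} for $|\alpha|\le M_q$, then every operator
\eqref{T} satisfies
$$
\|T\|_{L^2\times L^2\to L^1}\le C(n,q,\delta)\,\big(C_0+\|m\|_{L^q}\big).
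$$

On the other hand, there is a smooth $m\in\bigcap_{q\ge4}L^q$ obeying
\eqref{size}, and \eqref{der} for every $\alpha$ with a constant depending on
$\alpha$, such that $\sum_kT_{m_k}$ does not map $L^2\times L^2$ to $L^1$.
\end{thm}

This contains \cite[Theorem 1.1]{GHS}, where $\max(2n,M_q)$ derivatives are
assumed and the counterexample uses nonconstant sequences $(r_k)$. The second
criterion, \cite[Theorem 1.3]{GHS}, concerns a single multiplier.

\begin{thm}\label{single}
Let $1\le q<4$. If $m\in L^q(\R^{2n})\cap\mathcal C^{M_q}(\R^{2n})$ and
$|\partial^\alpha m|\le C_0$ for $|\alpha|\le M_q$, then
$$
\|T_m\|_{L^2\times L^2\to L^1}\le C(n,q)\,C_0^{1-\frac q4}\|m\|_{L^q}^{\frac q4}.
$$
On the other hand, $T_m$ is unbounded for some smooth
$m\in\bigcap_{q>4}L^q$ whose derivatives of all orders are bounded.
\end{thm}

In \cite{GHS}, Theorem~\ref{single} is proved by expanding $m$ in wavelets,
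sorting the coefficients by size, and counting them along rows. For
Theorem~\ref{main}, $m$ is further cut into annuli. The inner annuli are
treated by Coifman--Meyer theory. The outer ones are split into diagonal and
off-diagonal parts, for which \cite{GHS} refers to two sections of Grafakos,
He, and Honz\'\i k \cite[Sections 4 and 5]{GHH}. The negative statements come
from two random constructions.

Theorem~\ref{single} has since been reproved and extended. Kato, Miyachi, and
Tomita \cite{KMT} obtained it for smooth $m$ without wavelets, and the
inequality behind Lemma~\ref{holder} below appears in their Section 3.
Slav\'\i kov\'a \cite{Sl} used wavelets to prove an $L^{4,\infty}$ criterion
with smoothness $n/2$, which includes estimate \eqref{L4} below, and discussed
its relation to both theorems. She also showed that Theorem~\ref{single} fails
for $q=4$. Both papers decompose the multiplier as in Lemma~\ref{dec}. Spatial
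localization and smoothing estimates were used by Christ and Zhou \cite{CZ} for
bilinear maximal functions and, in place of wavelets, by Bhojak and Shrivastava
\cite{BS} for rough singular integrals. Our proof of the positive part of
Theorem~\ref{single} merely combines these ideas.

The main simplification is in the summation over scales. Let $\Pi=T_\kappa$ be
the paraproduct with the dilation invariant multiplier
$$
\kappa(\xi,\eta)=\frac{2|\eta|^2}{|\xi|^2+2|\eta|^2},
$$
and let $w(\xi)=\min(|\xi|,|\xi|^{-1})^\ve$ with $\ve>0$ small. For $m$ as in
Theorem~\ref{main} we prove that
\begin{equation}\label{key}
\big\|T_m(f,g)-\Pi(f,S_{m(0,\cdot)}g)-\Pi(g,S_{m(\cdot,0)}f)\big\|_{L^1}
\le C\|w\wh f\,\|_{L^2}\|w\wh g\,\|_{L^2}.
\end{equation}
The dilates of this one inequality are then summed by Cauchy--Schwarz, and $m$
is never split into frequency regions. We obtain \eqref{key} by subtracting
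local averages from $f$ and $g$ before applying H\"older's inequality. The idea
of removing paraproducts that record the action of an operator on constants
comes from the $T(1)$ theorem of David and Journ\'e \cite{DJ} and its proof by
Coifman and Meyer; see \cite{Ha} for a bilinear version. The counterexample
rests on the classical unboundedness of the multiplier $e^{i|\xi|^2}$ on $L^1$
\cite{Ho}; for other oscillating bilinear examples see \cite{JS,KMST}.

\section{Preliminary material}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\br\zeta=(1+|\zeta|^2)^{1/2}$,
and we often use $\br{\zeta+\omega}\le2\br\zeta\br\omega$. Constants implicit
in $\lesssim$ may depend on $n,q,\delta,\ve$ and on fixed auxiliary functions.
If multipliers converge boundedly almost everywhere, then the corresponding
functions $T_m(f,g)$ converge pointwise, and $L^1$ bounds pass to the limit by
Fatou's lemma. Series of operators are understood in this sense.

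The first lemma explains the exponent $4$.

\begin{lm}\label{holder}
If $\si\in L^4(\R^{2n})$ and $f,g$ are Schwartz functions, then
$\|T_\si(f,g)\|_2\le\|\si\|_4\|f\|_2\|g\|_2$.
\end{lm}

\begin{proof}
Given a Schwartz function $h$, put $F=|\wh f(\xi)|$, $G=|\wh g(\eta)|$, and
$H=|\wh h(\xi+\eta)|$. Then
$$
\Big|\int T_\si(f,g)\,\overline h\,dx\Big|
\le\iint|\si|\,(FG)^{1/2}(GH)^{1/2}(HF)^{1/2}\,d\xi\,d\eta .
$$
Apply H\"older's inequality with all four factors in $L^4(\R^{2n})$. We have
$\|(FG)^{1/2}\|_4=(\|f\|_2\|g\|_2)^{1/2}$, and likewise for the other pairs, so
the result is $\|\si\|_4\|f\|_2\|g\|_2\|h\|_2$.
\end{proof}

Call a bounded smooth function $\si$ on $\R^{2n}$ \emph{local} if its inverse
Fourier transform $\check\si$ is supported in the closed unit ball. The formula
$T_\si(f,g)(x)=\langle\check\si,f(x-\cdot)\otimes g(x-\cdot)\rangle$ then makes
sense for all smooth $f,g$. For Schwartz $f,g$, Fourier inversion gives
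\begin{equation}\label{const}
T_\si(1,g)=S_{\si(0,\cdot)}g,\qquad T_\si(f,1)=S_{\si(\cdot,0)}f,\qquad
T_\si(1,1)=\si(0).
\end{equation}
Fix $\chi,\vp\in\mathcal C_c^\infty(\R^n)$ such that $\chi(x)=1$ for
$|x|\le3$, while $\vp\ge0$ is supported in the unit ball and has integral $1$.
For local $\si$ and smooth $f,g$ we have
\begin{equation}\label{loc}
T_\si(f,g)(z+x)=T_\si\big(\chi f(z+\cdot),\chi g(z+\cdot)\big)(x),
\qquad |x|\le1,\ z\in\R^n.
\end{equation}

The next lemma reduces matters to local multipliers. We set $M=M_q$,
$$
\theta=1-\frac q4,\qquad \gamma=M\theta-\frac n2 .
$$
The definition of $M_q$ ensures that $\gamma>0$.

\begin{lm}\label{dec}
Let $m\in L^q\cap\mathcal C^M$ satisfy \eqref{der} for $|\alpha|\le M$, where
now $\delta\ge0$. There are local $\si_j$ such that
$m=\sum_{j\ge0}\si_j(2^j\cdot)$ uniformly and
\begin{equation}\label{pieces}
\|\br\cdot^s\si_j\|_4\lesssim B\,2^{-j(\gamma-s)},\qquad 0\le s\le\delta\theta,
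\end{equation}
with $B=C_0^\theta\|m\|_q^{1-\theta}$. If $m(0)=0$, one can also arrange that
$\si_j(0)=0$ for all $j$, with $B=C_0+\|m\|_q$.
\end{lm}

\begin{proof}
Take a Schwartz function $\Phi$ on $\R^{2n}$ such that $\check\Phi\ge0$ is
supported in the unit ball and equals $1$ near the origin. Let $\Psi_0=\Phi$
and $\Psi_j=\Phi-2^{-2n}\Phi(\cdot/2)$ for $j\ge1$, and define
$$
\mu_j(\zeta)=\int m(\zeta-2^{-j}\omega)\Psi_j(\omega)\,d\omega,\qquad
\si_j=\mu_j(2^{-j}\cdot)=m(2^{-j}\cdot)*\Psi_j .
$$
Each $\si_j$ is local. The series $\sum\mu_j$ telescopes, and it converges
uniformly to $m$ because $m$ is Lipschitz. Moreover,
$$
\|\mu_j\|_q\lesssim\|m\|_q,\qquad
|\mu_j(\zeta)|\lesssim C_02^{-jM}\br\zeta^{-\delta}.
$$
The second bound is immediate for $j=0$. For $j\ge1$ all moments of $\Psi_j$
vanish, so we may subtract from $m$ its Taylor polynomial of degree $M-1$ at
$\zeta$. The remainder is
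$O(C_02^{-jM}\br\omega^{M+\delta}\br\zeta^{-\delta})$, which gives the bound.
Hence
$$
\|\br\cdot^s\si_j\|_4\le2^{j(s+\frac n2)}\|\br\cdot^{\delta\theta}\mu_j\|_4
\le2^{j(s+\frac n2)}\|\br\cdot^\delta\mu_j\|_\infty^\theta\|\mu_j\|_q^{1-\theta},
$$
and \eqref{pieces} follows.

If $m(0)=0$, subtract $\mu_j(0)\Phi(2^{-j}\cdot)/\Phi(0)$ from $\si_j$. The
expansion of $m$ remains valid since $\sum_j\mu_j(0)=0$. The subtracted
function is local, and its weighted norm is $O(C_02^{j(s+n/2-M)})$.
\end{proof}

Finally, we need the boundedness of $\Pi$. This is a special case of the
Coifman--Meyer theorem \cite{CM}. To keep the paper self-contained we include a
heat flow proof of a familiar type; compare \cite{KS}.

\begin{lm}\label{para}
If $f$ is a Schwartz function and $\wh g\in L^1\cap L^2$, then
$\|\Pi(f,g)\|_1\lesssim\|f\|_2\|g\|_2$.
\end{lm}

\begin{proof}
It suffices to take $f$ real and to test against real
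$h\in\mathcal C_c^\infty$ with $|h|\le1$. Let $k_t$ be the kernel of
$e^{t\Delta}$, and put $u=e^{t\Delta}h$, $v=e^{t\Delta}f$. Comparing
multipliers, we see that $\Pi(f,g)=-2\int_0^\infty v\,\Delta e^{2t\Delta}g\,dt$.
Thus
$$
\int h\,\Pi(f,g)\,dx
=2\int_0^\infty\!\!\int\nabla e^{t\Delta}(hv)\cdot\nabla e^{t\Delta}g\,dx\,dt .
$$
By Plancherel's theorem,
$\int_0^\infty\|\nabla e^{t\Delta}g\|_2^2\,dt=\frac12\|g\|_2^2$, and similarly
for $f$. So we must show that
$\int_0^\infty\|\nabla e^{t\Delta}(hv)\|_2^2\,dt\lesssim\|f\|_2^2$. For fixed
$t$, the function
$$
\big(\nabla e^{t\Delta}(hv)-v\nabla u\big)(x)
=\int\nabla k_t(y)\,h(x-y)\big(v(x-y)-v(x)\big)\,dy
$$
has $L^2$ norm at most
$\|\nabla v\|_2\int|y||\nabla k_t(y)|\,dy=n\|\nabla v\|_2$. It remains to
estimate $v\nabla u$. Integrating by parts and using $|u|\le1$, we get
\begin{align*}
-\frac d{dt}\int u^2v^2\,dx
&=\int\big(2v^2|\nabla u|^2+8uv\nabla u\cdot\nabla v+2u^2|\nabla v|^2\big)\,dx\\
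&\ge\|v\nabla u\|_2^2-16\|\nabla v\|_2^2 .
\end{align*}
Integration in $t$ gives $\int_0^\infty\|v\nabla u\|_2^2\,dt\le9\|f\|_2^2$.
\end{proof}

\section{Proof of Theorem~\ref{single}}\label{S:single}

\begin{proof}
\textit{Sufficiency.} If $\si\in L^4$ is local, then \eqref{loc},
Lemma~\ref{holder}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{L4}
\begin{split}
\|T_\si(f,g)\|_1&=\iint\vp(x)|T_\si(f,g)(z+x)|\,dx\,dz\\
&\lesssim\|\si\|_4\int\|\chi f(z+\cdot)\|_2\|\chi g(z+\cdot)\|_2\,dz\\
&\lesssim\|\si\|_4\|f\|_2\|g\|_2 .
\end{split}
\end{equation}
Dilating a multiplier does not change the $L^2\times L^2\to L^1$ norm. So
Lemma~\ref{dec} with $\delta=s=0$ bounds the norm of $T_m$ by a constant times
$\sum_j\|\si_j\|_4\lesssim C_0^\theta\|m\|_q^{1-\theta}$.

\medskip
\textit{Necessity.} Fix a unit vector $e_1\in\R^n$ and a Schwartz function
$f\ne0$ with $\wh f$ supported in the ball $B(e_1,\frac1{10})$. Let $\beta$ be
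smooth, equal to $1$ on this ball, and supported in $B(e_1,\frac15)$. Given
$0\le c_k\le k$, define
\begin{equation}\label{ex}
m(\xi,\eta)=\sum_{k\ge1}c_k\,2^{-kn/2}\beta(2^{-k}\xi)\beta(2^{-k}\eta)\,
e^{-\pi i2^{-k}|\xi+\eta|^2}.
\end{equation}
The summands have disjoint supports. On the $k$th support $|\zeta|\approx2^k$,
and the derivatives of positive order of the phase are bounded uniformly in
$k$. Hence \eqref{size} and \eqref{der} hold with $\delta=\frac14$, for every
$\alpha$, with constants depending on $\alpha$. Also,
\begin{equation}\label{Lq}
\|m\|_q^q=\|\beta\|_q^{2q}\sum_{k\ge1}c_k^q\,2^{kn(2-q/2)},\qquad 1\le q<\infty.
\end{equation}

Since $\beta(2^l\xi)\wh f(\xi)=0$ for integers $l\ne0$, we have
$T_{m_k}(f,f)=0$ for $k\le0$, and only the $k$th summand contributes when
$k\ge1$. In that case, with $t=2^k$ and $h=f^2$, the Fourier transform of
$T_{m_k}(f,f)$ is $c_kt^{-n/2}e^{-\pi it|\xi|^2}\wh h(\xi)$. The kernel of the
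multiplier $e^{-\pi it|\xi|^2}$ is $(it)^{-n/2}e^{\pi i|x|^2/t}$, so
$$
T_{m_k}(f,f)(x)=c_k\,i^{-n/2}e^{\pi i|x|^2/t}\,t^{-n}\,\wh{h_t}(x/t),
\qquad h_t(y)=e^{\pi i|y|^2/t}h(y).
$$
Every Schwartz seminorm of $h_t-h$ is $O(1/t)$, and hence so is
$\|\wh{h_t}-\wh h\|_1$. Therefore $T_{m_k}(f,f)=c_k(V_k+E_k)$, where
\begin{equation}\label{VE}
|V_k(x)|=2^{-kn}|\wh h(2^{-k}x)|,\qquad \|E_k\|_1\lesssim2^{-k}.
\end{equation}

Now choose $c_k=k$. By \eqref{Lq}, $m\in L^q$ for all $q>4$. By \eqref{VE},
$\|T_{m_k}(f,f)\|_1\to\infty$. As $T_{m_k}$ and $T_m$ have the same norm, $T_m$
is unbounded.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S:main}

Recall that $w(\xi)=\min(|\xi|,|\xi|^{-1})^\ve$. For a bounded continuous
function $\si$ on $\R^{2n}$ we set
$$
\si^\flat(\xi,\eta)
=\si(\xi,\eta)-\kappa(\xi,\eta)\si(0,\eta)-\kappa(\eta,\xi)\si(\xi,0).
$$
The map $\si\mapsto\si^\flat$ is linear, preserves uniform convergence, and
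commutes with dilations. The left side of \eqref{key} is
$\|T_{m^\flat}(f,g)\|_1$. We first estimate it for local multipliers.

\begin{prop}\label{P}
Let $0<\ve\le\frac13$. If $\si$ is local, $\si(0)=0$, and
$A=\|\br\cdot^{3\ve}\si\|_4$ is finite, then for all Schwartz functions $f,g$,
$$
\|T_{\si^\flat}(f,g)\|_1\lesssim A\,\|w\wh f\,\|_2\|w\wh g\,\|_2 .
$$
\end{prop}

\begin{proof}
Put $a=\si(0,\cdot)$, $b=\si(\cdot,0)$, and $p=\wh\vp^{\,2}$. Then
$T_{\si^\flat}(f,g)=R_0+R_1+R_2$, where
\begin{gather*}
R_0=T_\si(f,g)-S_pf\,S_ag-S_pg\,S_bf,\\
R_1=S_pf\,S_ag-\Pi(f,S_ag),\qquad R_2=S_pg\,S_bf-\Pi(g,S_bf).
\end{gather*}

For $R_0$ we repeat \eqref{L4} with local averages removed. Define
$$
f_z(x)=\chi(x)\big(f(z+x)-(\vp*f)(z)\big),
$$
and define $g_z$ in the same way. By \eqref{loc}, \eqref{const}, and
$\si(0)=0$, for $|x|\le1$ we have
\begin{align*}
T_\si(f_z,g_z)(x)=T_\si(f,g)(z+x)&-(\vp*f)(z)\,S_ag(z+x)\\
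&-(\vp*g)(z)\,S_bf(z+x).
\end{align*}
Take $z=y-x$ and integrate against $\vp(x)\,dx$. Since $\vp*\vp*f=S_pf$, the
right side becomes $R_0(y)$. Lemma~\ref{holder}, applied to the multiplier
$\br\xi^\ve\br\eta^\ve\si(\xi,\eta)$, now yields
\begin{equation}\label{R0}
\begin{split}
\|R_0\|_1&\le\iint\vp(x)|T_\si(f_z,g_z)(x)|\,dx\,dz\\
&\lesssim A\int\|\br\cdot^{-\ve}\wh{f_z}\|_2\,\|\br\cdot^{-\ve}\wh{g_z}\|_2\,dz .
\end{split}
\end{equation}
We have $\wh{f_z}(\omega)=\int D_\xi(\omega)\wh f(\xi)e^{2\pi iz\cdot\xi}d\xi$
with $D_\xi(\omega)=\wh\chi(\omega-\xi)-\wh\vp(\xi)\wh\chi(\omega)$. The norm
$\|\br\cdot^{-\ve}D_\xi\|_2$ is $O(|\xi|)$, because $\wh\vp(0)=1$. It is also
$O(\br\xi^{-\ve})$, because $\br\omega^{-1}\le2\br{\omega-\xi}\br\xi^{-1}$ and
$\wh\chi,\wh\vp$ decay rapidly. So it is $O(w(\xi))$, and Plancherel's theorem
in $z$ gives
$$
\int\|\br\cdot^{-\ve}\wh{f_z}\|_2^2\,dz
=\int\|\br\cdot^{-\ve}D_\xi\|_2^2\,|\wh f(\xi)|^2\,d\xi
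\lesssim\|w\wh f\,\|_2^2 .
$$
The same holds for $g$, and Cauchy--Schwarz in \eqref{R0} gives the required
bound for $R_0$.

By symmetry it remains to treat $R_1$. As $\si$ is local, $\si=\si*\Theta$ for
a fixed Schwartz function $\Theta$. H\"older's inequality then shows that
$|\si(\zeta)|+|\nabla\si(\zeta)|\lesssim A\br\zeta^{-3\ve}$. Since $\si(0)=0$
and $3\ve\le1$, it follows that $|a|\lesssim Aw^3$. Let
$\psi(\eta)=4|\eta|^2e^{-2|\eta|^2}$. Direct integration shows that, for
$\eta\ne0$, the multiplier of $R_1$ is
\begin{equation}\label{R1}
\big(p(\xi)-\kappa(\xi,\eta)\big)a(\eta)
=\int_0^\infty\big(p(\xi)-e^{-|t\xi|^2}\big)\,\psi(t\eta)a(\eta)\,\frac{dt}t .
\end{equation}
Write $\tau=\max(t,t^{-1})$. From $w(\eta)=\exp(-\ve\,|\log|\eta||)$ we get
$w(t\eta)w(\eta)\le\tau^{-\ve}$. As $p$ is a Schwartz function with $p(0)=1$,
we obtain
\begin{gather*}
|p(\xi)-e^{-|t\xi|^2}|\lesssim\min\big(1,\tau|\xi|,\tau|\xi|^{-1}\big)
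\le\tau^\ve w(\xi),\\
|\psi(t\eta)a(\eta)|\lesssim A\,w(t\eta)^2w(\eta)^3\le A\,\tau^{-2\ve}w(\eta).
\end{gather*}
For each $t$, the integrand in \eqref{R1} is a function of $\xi$ times a
function of $\eta$. Hence Cauchy--Schwarz and Plancherel's theorem give
$$
\|R_1\|_1\lesssim A\,\|w\wh f\,\|_2\|w\wh g\,\|_2
\int_0^\infty\tau^{-\ve}\,\frac{dt}t ,
$$
and the last integral equals $2/\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Sufficiency.} Let $B=C_0+\|m\|_q$ and
$\ve=\frac16\min(1,\delta\theta,\gamma)$. Since $m(0)=0$, Lemma~\ref{dec} gives
$m^\flat=\sum_{j\ge0}\si_j^\flat(2^j\cdot)$, where each $\si_j$ satisfies the
hypotheses of Proposition~\ref{P} with $A\lesssim B2^{-j(\gamma-3\ve)}$. For
any multiplier $\rho$ and any $t>0$,
\begin{equation}\label{dil}
T_{\rho(t\cdot)}(f,g)(tx)=T_\rho\big(f(t\cdot),g(t\cdot)\big)(x).
\end{equation}
So the bound of the proposition holds for $\si_j^\flat(2^j\cdot)$ with $w$
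replaced by $w(2^j\cdot)$, which is at most $2^{j\ve}w$. As
$\sum_j2^{-j(\gamma-5\ve)}<\infty$, we arrive at \eqref{key} in the form
\begin{equation}\label{flat}
\|T_{m^\flat}(f,g)\|_1\lesssim B\,\|w\wh f\,\|_2\|w\wh g\,\|_2 .
\end{equation}

Now set $a(\eta)=\sum_kr_km(0,2^k\eta)$ and $b(\xi)=\sum_kr_km(2^k\xi,0)$. By
\eqref{size}, $\|a\|_\infty+\|b\|_\infty\lesssim C_0$. Since $\kappa$ is
dilation invariant,
$$
T(f,g)=\Pi(f,S_ag)+\Pi(g,S_bf)+\sum_{k\in\Z}r_kT_{m^\flat(2^k\cdot)}(f,g).
$$
By Lemma~\ref{para}, the first two terms have $L^1$ norm
$O(C_0\|f\|_2\|g\|_2)$. By \eqref{dil} and \eqref{flat},
$$
\sum_{k\in\Z}\|T_{m^\flat(2^k\cdot)}(f,g)\|_1
\lesssim B\sum_{k\in\Z}\|w(2^k\cdot)\wh f\,\|_2\|w(2^k\cdot)\wh g\,\|_2
\lesssim B\,\|f\|_2\|g\|_2 ,
$$
where the last step uses Cauchy--Schwarz and $\sum_kw(2^k\xi)^2\lesssim1$.

\medskip
\textit{Necessity.} Take $f$, $h$, and the multiplier \eqref{ex} from
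Section~\ref{S:single}, this time with $c_k=1/k$. Then $m$ is bounded, and
$m\in L^4$ by \eqref{Lq}. We have
$$
\sum_{k\in\Z}T_{m_k}(f,f)=\sum_{k\ge1}\frac{V_k}k+\sum_{k\ge1}\frac{E_k}k ,
$$
and the second sum lies in $L^1$ by \eqref{VE}. The function
$\wh h=\wh f*\wh f$ is supported in $B(2e_1,\frac15)$, so the $V_k$ have
disjoint supports. The $L^1$ norm of the first sum is therefore
$\|\wh h\|_1\sum_{k\ge1}1/k=\infty$.
\end{proof}

\section{Consequences}

Inequality \eqref{flat} involves one scale only, so the multiplier may change
from scale to scale.

\begin{cor}
Let $1\le q<4$, and let the functions $m^{(k)}$, $k\in\Z$, satisfy the
hypotheses of Theorem~\ref{main} with the same $C_0$ and $\delta$. Then
$$
\Big\|\sum_{k\in\Z}T_{m^{(k)}(2^k\cdot)}\Big\|_{L^2\times L^2\to L^1}
\lesssim C_0+\sup_k\|m^{(k)}\|_q .
$$
\end{cor}

\begin{proof}
Each $m^{(k)}$ satisfies \eqref{flat} with the same $\ve$. In the paragraph
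that follows \eqref{flat}, replace $r_km$ by $m^{(k)}$.
\end{proof}

This is the $L^2\times L^2\to L^1$ case of \cite[Proposition 6.3]{GHS}. The
passage to other exponents by duality and interpolation, and the applications
to rough singular integrals and dyadic spherical maximal operators, can be
found in \cite[Sections 5 and 6]{GHS}.

\end{document}
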